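# The squeezing limit of dipolar polaritons at unitarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resonant pairing of dipolar polaritons has been predicted to produce a divergent coupling constant and complete squeezing. We treat the underlying two-channel model beyond linearization, keeping all momentum modes, with error bounds independent of the sample size. At high density the coupling saturates, and its dimensionless value $\gamma$ fixes the best squeezing reached during the pairing. For pairs of twice the polariton mass, the smallest variance is asymptotically $\frac14\sqrt{\pi\gamma\ln(1/\gamma)}$ of the vacuum level. It occurs in the linear polarization orthogonal to the pump. The circular polarizations are not squeezed.

---

Cavity polaritons are a leading candidate for nonlinear optics at low photon numbers. Their interaction can be raised by giving the excitons a static dipole [1,2], or by bringing a polariton pair into resonance with a biexciton [3,4]. The two-body amplitude is now known well beyond the Born approximation, for both short-range [5] and dipolar [6] excitons. Much less is known about the quantum state of a dense resonant gas.

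Andreev [7] combined the two mechanisms in a two-channel model with a shape resonance of energy $\varepsilon$ and width $\beta$. For polaritons of mass $m$, density $n$ per spin and background repulsion $g$, he obtained the coupling constant

$$
g_{\uparrow\downarrow}=\frac{\hbar^2}{2\pi m}\,\frac{\beta}{2gn-\varepsilon}. \tag{1}
$$

From linearized single-mode equations he also found squeezing that grows without bound. A later microscopic theory of biexciton-assisted squeezing likewise linearizes the fluctuations [8].

Essentially the same linear equations describe single-pass second-harmonic generation [9,10]. For the reverse process, down-conversion of a coherent pump of $N$ photons, pump phase noise is known to limit the variance to order $N^{-1/2}$ [11,12], a result recently recovered in Ref. [13]. Such single-mode estimates would allow arbitrarily good squeezing in a large sample. Multimode conversion has been studied numerically [14,15], and a size-independent limit is known for spin squeezing in thermal condensates [16]. We know of no corresponding law for resonant pairing.

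Here we derive that law, including its constant and its logarithm, for the full many-body Hamiltonian of Ref. [7]. The main text states the results, and the Supplemental material proves them.

We begin with the scales. The pairing time of Ref. [7] defines a coupling constant $g_u$ and a dimensionless parameter $\gamma$:

$$
\tau_0=\sqrt{\frac{2\pi m}{\beta n}},\qquad g_u=\frac{\hbar}{n\tau_0},\qquad
\gamma=\frac{mg_u}{2\pi\hbar^2}=\frac{\beta\tau_0}{4\pi^2\hbar}. \tag{2}
$$

We study the high-density limit $\gamma\to0$, in which a classical field is the correct starting point.

A contact conversion term needs an ultraviolet cutoff. We use a periodic square lattice with spacing $\ell$, $K=L^2$ sites and area $S=K\ell^2$:

$$
\begin{aligned}
\hat H={}&\sum_{\bm q,\sigma}E_{\bm q}\,\hat c^\dagger_{\sigma\bm q}\hat c_{\sigma\bm q}
+\sum_{\bm q}(rE_{\bm q}+\varepsilon)\,\hat C^\dagger_{\bm q}\hat C_{\bm q}
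+\frac{g}{2\ell^2}\sum_{j,\sigma}\hat c^{\dagger2}_{\sigma j}\hat c^{2}_{\sigma j}\\
&+\frac{i}{\ell}\sqrt{\frac{\hbar^2\beta}{2\pi m}}\sum_j\left(\hat C_j^\dagger\hat c_{\uparrow j}\hat c_{\downarrow j}-\mathrm{H.c.}\right).
\end{aligned} \tag{3}
$$

The factor $i$ is a choice of phase for the bipolariton field $\hat C$. The dispersion is $E_{\bm q}=\hbar\xi_{\bm q}/\tau_0$, where

$$
\xi_{\bm q}=2J(2-\cos q_x-\cos q_y),\qquad J=\frac{\hbar\tau_0}{2m\ell^2}.
$$

The parameter $r\in[0,1]$ is the ratio of the polariton and bipolariton masses. Ref. [7] has $r=1/2$, while $r=0$ describes a heavy biexciton.

Initially each spin component is in a coherent state at $\bm q=0$ with amplitude $\sqrt N$, where $N=nS$, and all other modes are empty. We define

$$
\tau=t/\tau_0,\qquad \lambda^2=K/N=4\pi J\gamma,\qquad \tau_*=\tfrac12\ln(1/\lambda).
$$

Fix $J$, $r$ and any constant $B>0$. All results hold as $\gamma\to0$, **uniformly in $L\ge1$**, for

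$$
|\varepsilon|\le B\beta,\qquad |g|n\le B\beta,\qquad 0\le\tau\le\tau_*+B. \tag{4}
$$

The first two conditions include the broad-resonance regime $\beta\gg|\varepsilon|,gn$ of Ref. [7].

Consider first the coherent field. We find

$$
\langle\hat c_{\sigma,\bm q=0}\rangle/\sqrt N=\operatorname{sech}\tau+O(\gamma e^{2\tau}). \tag{5}
$$

The leading term is the classical solution of Ref. [7], now with an error bound. It has a consequence for Eq. (1). Under (4), that formula would shift the polariton energy by at least an amount of order $\hbar/(\gamma\tau_0)$. According to (5), the phase of the field does not wind at all, and its modulus changes at the rate $g_un/\hbar$. The pole in (1) is therefore cut off, and $g_u\propto\sqrt{\beta/n}$ is the effective coupling throughout the resonance. This square-root scaling is familiar from atom–molecule mean-field theory [17].

We now turn to the fluctuations. Let $\hat a=(\hat c_\uparrow+\hat c_\downarrow)/\sqrt2$ and $\hat b=(\hat c_\uparrow-\hat c_\downarrow)/\sqrt2$ be the linear polarizations parallel and orthogonal to the pump. Denote by $\mathcal V$ the variance of a quadrature of a $\bm q=0$ mode, normalized to 1 in the vacuum. For $\tau\ge1$, the least noisy quadrature of $\hat b$ has

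$$
\mathcal V_b(\tau)=\left[4e^{-2\tau}+\frac{W(\tau)}{64N}\,e^{2\tau}\right]\left[1+O(\tau^{-1/4})\right], \tag{6}
$$

where

$$
W(\tau)=\sum_{\bm q}e^{-\xi_{\bm q}^2\tau}I^2(\xi_{\bm q},\tau),\qquad
I(\xi,\tau)=\int_0^\tau e^{-\xi^2u/2}\cos[r\xi(\tau-u)]\,du. \tag{7}
$$

The first term in (6) is the linearized result. The second comes from phase noise of the bipolaritons, which tilts the squeezing ellipse locally and mixes in the amplified quadrature.

This mechanism is that of Refs. [11,12], but the noise is different. The bipolaritons are made from a field whose mean decays as $e^{-\tau}$ while its out-of-phase fluctuation grows as $e^{\tau}$. The product of the two drives a steady drift of the bipolariton phase, which the function $I$ describes. This drift produces the logarithms below.

Minimizing over all times in (4), all polarizations and all quadrature angles gives our main result:

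$$
\mathcal V_{\min}=\frac12\sqrt{\frac{W(\tau_*)}{N}}\;[1+o(1)]. \tag{8}
$$

The minimum is attained in the mode $\hat b$, at $\tau=\frac14\ln[256N/W(\tau_*)]+o(1)$, which lies inside the interval (4).

For an extended sample, $K\gg\ln(1/\gamma)$, both the area and the cutoff drop out:

$$
\boxed{\;\mathcal V_{\min}\simeq\sqrt{\frac{\pi}{32r}\,\gamma\ln\frac1\gamma}\;}\qquad(r>0). \tag{9}
$$

For $r=1/2$ this is the formula quoted in the abstract. For immobile bipolaritons,

$$
\mathcal V_{\min}\simeq\sqrt{\frac{\mathcal J\gamma}{32}}\,\ln^{3/4}\frac1\gamma,\qquad
\mathcal J=\frac{8\sqrt\pi}{3}\left(1+2\sqrt2-\tfrac32\sqrt6\right)\approx0.729. \tag{10}
$$

For a single mode, $L=1$,

$$
\mathcal V_{\min}\simeq\frac{\ln N}{8\sqrt N}. \tag{11}
$$

Equation (11) also gives the saturation of squeezing in single-mode type-II second-harmonic generation, which has the same trilinear Hamiltonian.

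The choice of polarization matters. Ref. [7] assigns the squeezing to the circular components. In fact, for every quadrature angle and every time in (4),

$$
\mathcal V_\uparrow=\mathcal V_\downarrow\ge1-O(\gamma^{1/4}). \tag{12}
$$

Each circular component mixes a squeezed quadrature of one linear polarization with an amplified quadrature of the other. A homodyne measurement should therefore be made behind a polarizer crossed with the pump.

Several limits of these results should be kept in mind. The Hamiltonian (3) has no losses, and the pump is at the band minimum. We take $\gamma\to0$ at fixed cutoff $J$. The relative errors are only shown to vanish logarithmically, so the formulas are asymptotic laws rather than precise estimates at moderate $\gamma$. We make no claim about $\gamma\gtrsim1$, or about times beyond (4), when the pairs eventually dissociate.

In summary, one parameter controls both the coupling and the squeezing at unitarity. The squeezing does become complete as $\gamma\to0$, even in an infinite interacting system, and Eqs. (9) and (10) give the exact rate. Up to logarithms, $\mathcal V_{\min}\propto(\beta/n)^{1/4}$. A wider resonance or a lower density thus increases the coupling constant but degrades the squeezing.

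## Supplemental material

We set $\hbar=\tau_0=1$, omit hats, and assume (4). In particular, $e^{2\tau}\lesssim1/\lambda$. The symbols $\lesssim$ and $O(\cdot)$ hide constants that depend on $J,r,B$ and on auxiliary parameters fixed before $\lambda\to0$, but never on $L$, $\lambda$ or $\tau$.

The Hamiltonian conserves $\sum_jQ_j$, where $Q_j=a_j^\dagger a_j+b_j^\dagger b_j+2C_j^\dagger C_j$. Its sectors are finite-dimensional, and the initial state $\psi$ has finite moments of all orders. This justifies the manipulations with unbounded operators below.

### Fluctuations around the pairing trajectory

The conversion term is $(i\lambda/2)\sum_j[C_j^\dagger(a_j^2-b_j^2)-\mathrm{H.c.}]$. Substitute

$$
a_j=\sqrt2\,\lambda^{-1}\operatorname{sech}\tau+A_j,\qquad C_j=\lambda^{-1}\tanh\tau+D_j .
$$

The fields $A,b,D$ start in the vacuum and obey

$$
\begin{aligned}
\dot A&=-i\xi A-\tanh\tau\,A^\dagger-\sqrt2\operatorname{sech}\tau\,D-\lambda A^\dagger D+F^A,\\
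\dot b&=-i\xi b+\tanh\tau\,b^\dagger+\lambda b^\dagger D+F^b,\\
\dot D&=-ir\xi D+\sqrt2\operatorname{sech}\tau\,A+\tfrac\lambda2(A^2-b^2)+F^D .
\end{aligned}\tag{S1}
$$

Here $\xi$ is the lattice kinetic operator, and the terms $F$ come from $\varepsilon$ and $g$. By (2) and (4), $\varepsilon$ and $gn$ are $O(\lambda^2)$. Hence $F=\sum_{d=0}^3\lambda^{d+1}F_d$, where $F_d$ is an on-site polynomial of degree $d$ with bounded coefficients.

Equations (S1) are generated by $H_2+V$. The $\lambda$-independent part $H_2$ consists of hopping, number-conserving on-site terms, and the pair term

$$
\tfrac i2\tanh\tau\sum_j(A_j^2-b_j^2-\mathrm{H.c.}).
$$

The rest, $V$, is on-site. Let $U(\tau)$ be the evolution operator of $H_2+V$, and let $\Psi(\tau)=U(\tau)|0\rangle$.

Write $A=x_A+iy_A$, $b=x_b+iy_b$ and $D=X+iY$. Let $G(\tau,u)$ propagate these quadratures under $H_2$. Only the pair term contributes to the symmetric part of its generator, and that part has norm at most 1. Therefore, for any $\delta>0$,

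$$
\|G_{\bm q}(\tau,u)^{\pm1}\|\le e^{\tau-u},\qquad \sum_j\|G_j(\tau,u)\|\lesssim\lambda^{-\delta}e^{\tau-u}. \tag{S2}
$$

For the position-space bound, conjugate the generator with the weight $e^{\eta|j|_1}$. This increases the symmetric part by $O(\eta)$. Then apply the Cauchy–Schwarz inequality and take $\eta$ small.

At $\bm q=0$ the linear equations have the following solution (cf. [9,10]), where $\mathsf s=\operatorname{sech}\tau$, $\mathsf t=\tanh\tau$, and a superscript 0 marks initial values:

$$
\begin{aligned}
x_b&=x_b^0\cosh\tau, & y_b&=\mathsf s\,y_b^0,\\
x_A&=\mathsf s(1-\tau\mathsf t)x_A^0-\sqrt2\,\mathsf{st}\,X^0, &
y_A&=\mathsf s\,y_A^0-\tfrac1{\sqrt2}(\sinh\tau+\tau\mathsf s)Y^0,\\
X&=\tfrac1{\sqrt2}(\mathsf t+\tau\mathsf s^2)x_A^0+\mathsf s^2X^0, &
Y&=\sqrt2\,\mathsf t\,y_A^0+(1-\tau\mathsf t)Y^0 .
\end{aligned}\tag{S3}
$$

### Local occupation numbers

In this subsection and the next, assume $K\le\lambda^{-\alpha}$ for an arbitrary fixed $\alpha$. This restriction is removed afterwards.

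Let $\nu_j=A_j^\dagger A_j+b_j^\dagger b_j+D_j^\dagger D_j$. We show that, for every $p\ge1$ and $\delta>0$,

$$
\|(1+\nu_j)^{p/2}\Psi(\tau)\|\lesssim(\lambda^{-\delta}e^\tau)^p. \tag{S4}
$$

The argument adapts the moment method of Ref. [18], with slowly varying weights as in Ref. [19].

Let $\Phi$ be diagonal in the occupation basis $|\mu\rangle$, and let $\mathcal H$ generate the evolution. The inequality $2|\Psi_\mu\Psi_{\mu'}|\le|\Psi_\mu|^2+|\Psi_{\mu'}|^2$ gives

$$
\left|\frac{d\langle\Phi\rangle}{d\tau}\right|\le\sum_\mu|\Psi_\mu|^2\sum_{\mu'}|\mathcal H_{\mu\mu'}|\,|\Phi_{\mu'}-\Phi_\mu|. \tag{S5}
$$

Choose $f(j)=e^{-\eta|j|_1}$, with distances measured on the torus, and define

$$
w_j=\underline w+\sum_if(i-j)\nu_i,\qquad \Xi=\sum_jw_j^k,\qquad \Phi=\min(\Xi,\overline w^{\,k}),\qquad \overline w=\lambda^{-3/2}.
$$

One matrix element changes each $w_j$ by at most 4. Take $\underline w\ge4\sum_jf(j)$ sufficiently large, depending on $k$ and $\eta$. Then

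$$
|\Delta w_j^k|\le(1+\eta)kw_j^{k-1}|\Delta w_j|,
$$

and $\Xi$ changes by a factor of at most $1+\eta$. A transition therefore contributes to (S5) only if it starts from a state with $\Xi\le(1+\eta)\Phi$. In such a state every $\nu_i\le2\overline w$.

For these states, the contributions to $\sum_{\mu'}|\mathcal H_{\mu\mu'}||\Delta w_j|$ are as follows.

- The pair term gives at most $2\sum_if(i-j)(\nu_i+2)\le2w_j$.
- Number-conserving on-site terms give zero.
- Hopping gives $O(\eta)w_j$, because $f$ changes by a relative amount $O(\eta)$ along a bond.
- The term $V$ gives $O(\lambda\overline w^{1/2})w_j=O(\lambda^{1/4})w_j$.

For small $\lambda$, Gronwall's inequality yields

$$
\langle\Phi\rangle\le K\underline w^{\,k}e^{2k(1+O(\eta))\tau},
$$

where the constant in $O(\eta)$ is independent of $k$. Splitting according to whether $\Xi\le\overline w^{\,k}$, we obtain for $k\ge p$

$$
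\langle w_j^p\rangle\le\langle\Phi\rangle^{p/k}+\langle w_j^{2p}\rangle^{1/2}\left(\langle\Phi\rangle/\overline w^{\,k}\right)^{1/2}.
$$

Charge conservation gives $\langle w_j^{2p}\rangle\lesssim N^{2p}\le\lambda^{-2p(\alpha+2)}$. For small $\eta$ we also have $\langle\Phi\rangle/\overline w^{\,k}\lesssim\lambda^{k/4-\alpha}$. Choose $\eta$ small and then $k$ large. The second term is then bounded, and the first proves (S4).

### Expansion beyond the linear theory

For a polynomial $P$ in the fields, let $P_{\tau,u}$ be obtained by applying $G(\tau,u)$ to every factor. Differentiating $U^\dagger(u)P_{\tau,u}U(u)$ with respect to $u$ gives

$$
U^\dagger(\tau)PU(\tau)=P_{\tau,0}+\int_0^\tau du\,U^\dagger(u)\,i[V(u),P_{\tau,u}]\,U(u). \tag{S6}
$$

The commutator replaces one factor by one of the $\lambda$-dependent terms in (S1). Starting from a $\bm q=0$ fluctuation quadrature $Z$ and iterating, we obtain time-ordered trees. Their lines carry $G$ and their vertices are on-site. The order $k$ of a tree is its power of $\lambda$.

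A tree without $F$ vertices has $k$ binary vertices, at times $u_1>\dots>u_k$. By (S2), its propagators are bounded by $e^{\tau+u_1+\dots+u_k}$, whose time integral is at most $e^{(k+1)\tau}$. A tree with an $F$ vertex never has more than $k$ simultaneous lines. Its integral is at most of order $(1+\tau)^ke^{k\tau}\lesssim e^{(k+1)\tau}$.

A completed tree with $p$ leaves is thus a finite sum of terms

$$
K^{-(p-1)/2}\sum_{\bm q_1+\dots+\bm q_p=0}T(\bm q_1,\dots,\bm q_p)\,z_{\bm q_1}\cdots z_{\bm q_p},\qquad |T|\lesssim\lambda^ke^{(k+1)\tau},
$$

where the $z$ are initial quadratures.

Now apply Wick's theorem. The mean has at most $p/2$ free momenta, so it is $O(\sqrt K\lambda^ke^{(k+1)\tau})$. The variance involves only pairings with at least one contraction between the tree and its adjoint. Momentum conservation is then a nontrivial constraint on the $p$ contracted momenta. This leaves $K^{p-1}$ terms, which cancels the squared prefactor. The standard deviation is therefore $O(\lambda^ke^{(k+1)\tau})$, independently of $K$.

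Stop iterating a term once its order reaches $k_0\ge\alpha+7$. In each remainder, all leaves are fields at one common time $u$, acting on $\Psi(u)$. Use the position-space bound (S2) for the lines, and Hölder's inequality with (S4) for the leaves. For arbitrarily small $\delta'>0$, the norm of a remainder is at most of order

$$
\sqrt K\,\lambda^{k-\delta'}e^{(k+1)\tau}\lesssim\lambda^{-\alpha/2+(k_0-1)/2-\delta'}\le\lambda^2 .
$$

Let $Z_0$ and $Z_1$ be the terms of order 0 and 1. The first is linear in the initial fields, and the second is quadratic up to a constant. They are uncorrelated, since odd vacuum moments vanish. Writing $\Delta$ for the standard deviation, we conclude that

$$
\Delta Z(\tau)=\sqrt{(\Delta Z_0)^2+(\Delta Z_1)^2}+O(\lambda^2e^{3\tau}), \tag{S7}
$$

with $\Delta Z_1\lesssim\lambda e^{2\tau}$. We also obtain $|\langle Z(\tau)\rangle|\lesssim\sqrt K\lambda e^{2\tau}$. Dividing this by $\sqrt N=\sqrt K/\lambda$ gives Eq. (5).

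### Arbitrarily large samples

We now show that increasing $L$ beyond a fixed power of $1/\lambda$ has a negligible effect. The method is to truncate the boson numbers and apply a light-cone bound, as in Ref. [20].

We use the following case of Corollary 2.2 of Ref. [21]. Suppose a lattice Hamiltonian has arbitrary self-adjoint on-site terms and nearest-neighbour terms of norm at most $h$. Then bounded observables $O_1$ and $O_2$, with $O_1$ supported on one site and $O_2$ at distance $\rho$ from it, satisfy

$$
\|[O_1(\tau),O_2]\|\lesssim\|O_1\|\|O_2\|e^{c_0h\tau-\rho},
$$

where $c_0$ depends only on the lattice.

Apply (S5) to the original Hamiltonian with $\Phi=w_j^k$, where now $w_j=\underline w+\sum_ie^{-|i-j|_1}Q_i$. All on-site terms conserve $Q_i$, so only hopping contributes. For every state $\chi$ with finite moments,

$$
\|w_j^{k/2}e^{\pm iHu}\chi\|\le e^{c_1ku}\|w_j^{k/2}\chi\|,
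$$

with $c_1$ independent of $k$ and $L$.

Let $O$ be a polariton quadrature at the origin. Suppose $\chi$ is obtained from $\psi$ by at most two evolutions of duration at most $\tau$ and one application of $O$. The last bound and the Cauchy–Schwarz inequality give

$$
\|(1+Q_j)^{k/2}\chi\|\lesssim\lambda^{-c_2(k+1)}, \tag{S8}
$$

with $c_2\ge1$ independent of $k$ and $L$.

Take $R\ge R_0=\lceil\lambda^{-8c_2}\rceil$ and $L\ge2R+3$. On each bond touching the square of radius $R$ about the origin, project the hopping term onto $Q\le R^{1/2}$ at both ends. Project $O$ in the same way. By Duhamel's formula, Markov's inequality and (S8), this changes $O(\tau)\psi$ by at most a constant times

$$
R^4\lambda^{-c_2(k+3)}R^{-k/4}.
$$

For large $k$, this is $O(R^{-10})$.

The projected bonds have $h\lesssim R^{1/2}$, while $\tau\lesssim\ln R$. By the light-cone bound and Duhamel's formula, cutting the boundary bonds of the square causes a further error $O(e^{-R/2})$. Hence

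$$
\|O(\tau)\psi-O_R\psi\|\lesssim R^{-10},
$$

where $O_R$ is supported in the square and does not depend on $L$.

The state $\psi$ is a product over sites. Charge conservation and translation invariance give $\|O(\tau)\psi\|\lesssim1/\lambda$. At a distance $\rho\ge3R_0$, choosing $R=\lfloor\rho/3\rfloor$ therefore bounds the covariance of two such quadratures by $O(\lambda^{-1}\rho^{-10})$. At shorter distances, the covariances for all $L\ge L_0=10R_0$ agree up to $O(\lambda^{-1}R_0^{-10})$.

The $\bm q=0$ variance is the sum of these covariances. For $L\ge L_0$, it consequently differs from its value at $L_0$ by $O(\lambda^{-1}R_0^{-8})=O(\lambda^7)$. The same bound applies to the local mean.

For $\tau\ge1$, the summand in (7) has gradient $O(\tau^3)$ in $\bm q$. Thus $W/K$ changes by only $O(\tau^3/L_0)$ when $L$ increases beyond $L_0$. Since $L_0^2$ is a fixed power of $1/\lambda$, it suffices to prove Eqs. (5)–(12) under the restriction used in the two preceding subsections.

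### Phase noise of the bipolaritons

Take $Z=y_b$ at $\bm q=0$. From (S1) and (S3), $4(\Delta Z_0)^2=\operatorname{sech}^2\tau$ and

$$
Z_1=\frac1{\sqrt N}\sum_{\bm q}\int_0^\tau du\,\frac{\cosh u}{\cosh\tau}\left[x_{b,-\bm q}Y_{\bm q}-y_{b,-\bm q}X_{\bm q}\right](u). \tag{S9}
$$

The fields on the right follow the linear evolution. We estimate their coefficients, as linear forms in the initial quadratures, uniformly for $0\le\xi\le8J$. Put $\theta(u)=e^{u-c\xi^2u}$, with a sufficiently small $c=c(J)>0$.

For the cross-polarized field,

$$
\dot x_b=\tanh u\,x_b+\xi y_b,\qquad \dot y_b=-\tanh u\,y_b-\xi x_b.
$$

These equations imply $\ddot x_b=(1-\xi^2)x_b$. With $\kappa=\sqrt{1-\xi^2}$, the solution is

$$
x_b=x_b^0\cosh\kappa u+\xi y_b^0\frac{\sinh\kappa u}{\kappa},\qquad
y_b=\operatorname{sech}u\left[y_b^0-\xi\int_0^u x_b(v)\cosh v\,dv\right].
$$

For $\xi<1/2$, use $\kappa=1-\xi^2/2+O(\xi^4)$ and $\kappa\le1-\xi^2/2$. For $\xi\ge1/2$, use $|x_b|\lesssim(1+u)e^{\sqrt3u/2}$. In both cases,

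$$
x_b=\tfrac12e^{u-\xi^2u/2}x_b^0+O\big(\theta(\xi+e^{-u})\big),\qquad y_b=O\big(\theta(\xi+e^{-u})\big). \tag{S10}
$$

For the other two fields, set $p_1=\sqrt2\,x_A\operatorname{sech}u$ and $p_2=\sqrt2\,y_A\operatorname{sech}u$. Then

$$
\frac{d}{du}(X+iY)=-ir\xi(X+iY)+p_1+ip_2, \tag{S11}
$$

$$
\frac d{du}\begin{pmatrix}p_1\\p_2\end{pmatrix}=
\begin{pmatrix}-2&\xi\\-\xi&0\end{pmatrix}\begin{pmatrix}p_1\\p_2\end{pmatrix}
+\begin{pmatrix}2(1-\tanh u)p_1-2X\operatorname{sech}^2u\\-2Y\operatorname{sech}^2u\end{pmatrix}.
$$

By (S2), $p_1$ and $p_2$ are bounded. By (S11), $X$ and $Y$ are then $O(1+u)$. The last column is therefore $O((1+u)e^{-2u})$. Duhamel's formula and (S2) show that it differs from its value at $\xi=0$ by $O(\xi ue^{-u})$.

The constant matrix generates a contraction and has eigenvalues $-1\pm\kappa$. Its exponential equals $\operatorname{diag}(e^{-2u},e^{-\xi^2u/2})+O(\xi)$, uniformly for $u\ge0$. Variation of constants gives

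$$
p_1=O(\xi+e^{-u}),\qquad p_2=e^{-\xi^2u/2}\,p_2(\infty)\big|_{\xi=0}+O(\xi+e^{-u}).
$$

At $\xi=0$ we have $p_2=\dot Y$, and (S3) gives $p_2(\infty)=-Y^0$. Integrating (S11), we find

$$
Y(u)=-I(\xi,u)\,Y^0+O(1+\xi u),\qquad X(u)=O(1+u). \tag{S12}
$$

Define $\zeta(u)=e^{-\xi^2u/2}I(\xi,u)$. Since $|I|\le u$ and $|\partial_uI|\le1+\xi u$,

$$
|\dot\zeta|\lesssim e^{-c\xi^2u}(1+\xi u).
$$

By (S10) and (S12), the bracket in (S9) equals

$$
-\tfrac12e^u\zeta(u)\,x_b^0Y^0+O\big(\theta(u)(1+\xi u)\big).
$$

Use $\cosh u/\cosh\tau=e^{u-\tau}[1+O(e^{-2u})]$ and integrate by parts. The time integral in (S9) becomes

$$
-\tfrac14e^\tau\zeta(\tau)\,x^0_{b,-\bm q}Y^0_{\bm q}+O\big(\theta(\tau)(1+\xi\tau)\big). \tag{S13}
$$

Each term in (S9), acting on the vacuum, creates one $b$ quantum and one $A$ or $D$ quantum. The resulting states are orthogonal for different $\bm q$, and $\|x^0_{b,-\bm q}Y^0_{\bm q}|0\rangle\|^2=1/16$. The leading term in (S13) thus contributes $e^{2\tau}W/(64N)$ to $4(\Delta Z_1)^2$.

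It remains to bound the error. At most $O(Ks)$ nonzero momenta have $\xi_{\bm q}\le s$. Hence, for $\tau\ge1$,

$$
\sum_{\bm q}e^{-2c\xi_{\bm q}^2\tau}(1+\xi_{\bm q}\tau)^2\lesssim1+K\sqrt\tau . \tag{S14}
$$

Conversely, the number of momenta with $\xi_{\bm q}\le1/\tau$ is $\gtrsim1+K/\tau$, and each of them has $\zeta\ge\tau e^{-1}\cos1$. Therefore

$$
\tau^2+K\tau\lesssim W(\tau)\le K\tau^2. \tag{S15}
$$

The ratio of (S14) to $W$ is $O(\tau^{-1/2})$. The triangle inequality now gives

$$
4(\Delta Z_1)^2=\frac{e^{2\tau}W(\tau)}{64N}\left[1+O(\tau^{-1/4})\right]. \tag{S16}
$$

For large $\tau$, (S15) implies $\Delta Z_1\gtrsim\lambda e^\tau\sqrt\tau$. The error in (S7) is smaller than this by a factor $O(\tau^{-1/2})$. This proves (6) for the quadrature $y_b$.

### Optimal time, angle and polarization

Consider the rotated quadrature $y_b\cos\varphi+x_b\sin\varphi$ at large $\tau$. The error in (S7) is $O(e^{-\tau})$, and we have just shown that $\Delta y_b\lesssim\tau e^{-\tau}$.

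If $|\sin\varphi|>\tau^2e^{-2\tau}$, then $\Delta Z_0\gtrsim\tau^2e^{-\tau}$, so this quadrature is noisier than $y_b$. Otherwise, the rotation does not decrease $\Delta Z_0$. It changes $\Delta Z_1$ by $O(\tau^2e^{-2\tau})$, because $\Delta Z_1\lesssim1$ for every quadrature. Thus $y_b$ is optimal within the accuracy of (6).

Next we optimize the time. For $\tau\le\tau_*-2\ln\tau_*$, Eqs. (S2) and (S7) give $\mathcal V\gtrsim e^{-2\tau}\ge\lambda\tau_*^4$ for every quadrature.

On the remaining interval, the bound on $\dot\zeta$ together with (S14) and (S15) gives

$$
\left|\frac{d\ln W}{d\tau}\right|\lesssim\tau^{-1/4}.
$$

Hence $W(\tau)=W(\tau_*)[1+o(1)]$ there. The bracket in (6) is then minimal at $e^{4\tau}=256N/W$, where it equals $\frac12\sqrt{W/N}\lesssim\lambda\tau_*$. By (S15), this time precedes $\tau_*$ by between $\frac14\ln\tau_*-O(1)$ and $\frac12\ln\tau_*$. It therefore lies in the interval considered.

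For the parallel polarization, (S3) gives the normalized linear variances

$$
\mathsf s^2\left[(1-\tau\mathsf t)^2+2\mathsf t^2\right]\quad\text{and}\quad \mathsf s^2+\tfrac12(\sinh\tau+\tau\mathsf s)^2, \tag{S17}
$$

with no covariance between the two quadratures. By (S7), every quadrature of $a$ has $\mathcal V\gtrsim\tau^2e^{-2\tau}\gtrsim\lambda\tau_*^2$ on the remaining interval. This exceeds the optimum for $b$ by a diverging factor.

The exact symmetry $b\to-b$ makes the quadratures of $a$ and $b$ uncorrelated. The variance in any other polarization is therefore a convex combination of a variance of $a$ and a variance of $b$. This proves (8).

For a circular polarization, the two weights are equal. The linear variance of the $y$ quadrature is

$$
\mathsf s^2+\tfrac14(\sinh\tau+\tau\mathsf s)^2\ge\mathsf s^2+\tau\mathsf t\ge1.
$$

By the arithmetic–geometric mean inequality, that of the $x$ quadrature is at least $[(1-\tau\mathsf t)^2+2\mathsf t^2]^{1/2}$. This is at least 1, because $\tanh\tau\ge\tau/(1+\tau^2/2)$. The error in (S7) is $O(\lambda^{1/2})$, which proves (12).

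Finally, we evaluate $W$. For $L=1$ we have $W=\tau^2$ and $\tau_*=\frac14\ln N$, which gives (11).

For $K\gg\tau$, the sum (7) becomes an integral over small $\xi$, with

$$
\frac1N\sum_{\bm q}\;\longrightarrow\;\frac{\lambda^2}{4\pi J}\int d\xi=\gamma\int d\xi .
$$

For $r>0$, put $\xi=s/\tau$. Then $I/\tau\to\sin(rs)/(rs)$ and $e^{-\xi^2\tau}\to1$. The bound $|I|\le\min[\tau,2/(r\xi)]$ justifies passing to the limit in the Riemann sums. We obtain

$$
\frac WN\simeq\gamma\tau\int_0^\infty\frac{\sin^2rs}{(rs)^2}\,ds=\frac{\pi\gamma\tau}{2r}.
$$

For $r=0$, we have $I=2(1-e^{-\xi^2\tau/2})/\xi^2$. Putting $\xi=s/\sqrt\tau$ gives

$$
\frac WN\simeq4\gamma\tau^{3/2}\int_0^\infty e^{-s^2}\frac{(1-e^{-s^2/2})^2}{s^4}\,ds=\mathcal J\gamma\tau^{3/2}.
$$

To evaluate the last integral, expand the square and use the finite part $\int_0^\infty s^{-4}e^{-vs^2}ds=\frac23\sqrt\pi\,v^{3/2}$. The divergent terms cancel in the sum. Substituting $\tau_*\simeq\frac14\ln(1/\gamma)$ into (8) gives (9) and (10).
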